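# N=2 supermoduli space: non-projectedness, cohomology and line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the moduli stack of N=2 super Riemann surfaces is not projected in any genus $g\ge1$ and any degree, with or without punctures. Unlike for N=1, this already fails over every open set of Teichmüller space. In the degrees with no odd automorphisms, we show that the direct images of the structure sheaf on Teichmüller space are local systems of finite rank in all cohomological degrees below $g$. In particular, every holomorphic function on N=2 super Teichmüller space is constant. Without punctures, we also determine the Picard group, which is $\mathbb Z$ for $g\ge3$, and prove a Verlinde-type formula for sections of line bundles.

## 1. Introduction

An N=2 super Riemann surface is equivalent to a *supercurve*, that is, a compact complex supermanifold of dimension $1|1$ [DRS]. Over a base with no odd functions, this is a Riemann surface $C$ with a line bundle $L$. Motivated by N=2 superconformal field theory, Barron [Ba] asked for a precise description of the moduli space. She gave a cohomological criterion for reducing a supercurve to such a pair $(C,L)$, and studied genus zero and one.

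In higher genus there are always odd moduli. The first question is then whether they can be separated from the even ones. Is the moduli stack $\mathfrak N$ *projected*, meaning that it retracts holomorphically onto the stack of pairs $(C,L)$? The next question is to find its functions and line bundles, since partition functions are sections of line bundles.

**Previous results.** For N=1, Donagi and Witten proved non-projectedness for $g\ge5$ [DW1] and described the obstruction as an extension class [DW2]. Donagi and Ott treated Ramond punctures [DO], and Donagi and Noja treated even genus four [DN]. Corrêa, Donagi and Noja settled all $g\ge3$, while genus two is split [CDN]. These obstructions are global. They vanish over any Stein open set of the moduli of spin curves, and hence on Teichmüller space.

For N=2, the deformation theory and the reduced moduli space are classical [Va, DRS, FR]. Algebraicity is treated by Ott [O], and Voronov's Mumford isomorphisms hold for arbitrary supercurves [Vo]. I know of no earlier result that decides projectedness of $\mathfrak N$, or determines its functions or Picard group, in any genus $g\ge2$.

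**New results.** Fix a genus $g\ge1$, a degree $d=\deg L$, and any collection of punctures (see §2). Let $\mathcal T$ be the Teichmüller space of the underlying pointed curves. For a nonempty open set $B\subset\mathcal T$, let $\mathfrak N_B$ be the stack of marked supercurves whose underlying curve lies in $B$.

**Theorem A.** *Let $B$ be connected. No nonconstant holomorphic function on $B$ extends to $\mathfrak N_B$. Consequently neither $\mathfrak N_B$ nor $\mathfrak N$ is projected or split.*

So there is no holomorphic way to assign an underlying Riemann surface to all N=2 surfaces, even locally on the moduli of curves.

Call the discrete data *hyperbolic* if no supercurve with these data has an odd infinitesimal automorphism. Without punctures this means $0<d<2g-2$. It includes the degree $d=g-1$ of N=1 surfaces.

For hyperbolic data, the space underlying $\mathfrak N_B$ is the family $\pi:P\to B$ of Jacobians $J=\mathrm{Pic}^d(C)$, and all stabilizers are $\mathbb C^\times$. Let $\mathcal A$ be the sheaf on $P$ of holomorphic functions on $\mathfrak N_B$. The sheaves $R^i\pi_*\mathcal O_P$ are holomorphic vector bundles. The odd moduli change this completely.

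**Theorem B.** *Assume the data are hyperbolic.*

1. *For every $i<g$, the sheaf $R^i\pi_*\mathcal A$ is a local system of finite-dimensional vector spaces. It contains the primitive part of $H^i(J,\mathbb C)$.*
2. *The range is sharp: the stalks of $R^g\pi_*\mathcal A$ are infinite-dimensional.*
3. *We have $\pi_*\mathcal A=\mathbb C$. Without punctures, $R^1\pi_*\mathcal A=R^1\pi_*\mathbb C$, with fibre $H^1(C,\mathbb C)$.*

In particular, N=2 super Teichmüller space has no everywhere-defined holomorphic period matrix and no Bers-type embedding.

Let $\lambda=\mathrm{Ber}\,R\Gamma(X,\mathcal O_X)$ be the Berezinian of cohomology of the universal supercurve [Vo]. Throughout, we shift parity so that line bundles have rank $1|0$.

**Theorem C.** *Let $0<d<2g-2$, with no punctures. For every contractible $B$,*
$$\mathrm{Pic}(\mathfrak N_B)=\mathbb Z\lambda\oplus H^1(C,\mathbb C^\times),$$
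*where the second summand consists of flat line bundles. Globally,*
$$\mathrm{Pic}(\mathfrak N)=\mathbb Z\lambda\quad(g\ge3),\qquad \mathrm{Pic}(\mathfrak N)=\mathbb Z\lambda\oplus\mathbb Z/10\quad(g=2).$$

In the physical normalization $\lambda^k$ has central charge $3k$. So Theorem C is a geometric form of the quantization of the N=2 central charge.

**Theorem D.** *With the same data, put $\nu=d-g+1$ and let $k\ge3$. Then $R^i\pi_*\lambda^k=0$ for $i>0$. The sheaf $\pi_*\lambda^k$ has a finite filtration whose quotients are holomorphic vector bundles on $\mathcal T$, of total rank*
$$(k-1)^g\binom{4g-4}{2g-2+(k-1)\nu}.$$

**Method.** As in [DW1], we test the obstruction on a compact subvariety, here a Jacobian. Its component along a quadratic differential $q$ turns out to be the class of an explicit bundle built from the zeros of $q$ (Proposition 3). An exterior power of this bundle controls the higher jets of $\mathcal A$, and its positivity gives Theorem B.

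That step is modelled on Hartshorne's finiteness theorem for formal neighbourhoods with ample normal bundle [Ha], combined with the Spencer resolution. Theorem B is in the spirit of Sam and Snowden's theorem that the coherent cohomology of a super Grassmannian is topological [SS].

## 2. The moduli stack

We work over complex analytic superspaces. A family of supercurves is a proper smooth morphism of relative dimension $1|1$ with connected fibres.

A *puncture* is a marked section, a marked relative divisor of degree one, or a section lying on such a divisor. The third kind is a marked point of the N=2 surface [DRS, BR]. Distinct punctures are disjoint.

Over an even base, $\mathcal O_X=\mathcal O_C\oplus\Pi L$, and the punctures form a reduced divisor $D$ on $C$. Let $D_+\subset D$ consist of those carrying a section, and $D_-\subset D$ of those carrying a divisor.

The vector fields preserving the punctures form a sheaf $\mathfrak g=\mathfrak g_0\oplus N_+\oplus N_-$. Its even part $\mathfrak g_0$ is an extension of $T_C(-D)$ by $\mathcal O_C\,\theta\partial_\theta$. In coordinates $(z,\theta)$, its odd parts are
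$$N_+=\{\psi(z)\partial_\theta\}=L^{-1}(-D_+),\qquad N_-=\{h(z)\theta\partial_z\}=T_C\otimes L(-D_-).$$
We have $[N_\pm,N_\pm]=0$ and
$$[\psi\partial_\theta,\,h\theta\partial_z]=\psi h\,\partial_z+\psi'h\,\theta\partial_\theta. \tag{1}$$
The data are hyperbolic exactly when $\deg N_+<0$ and $\deg N_-<0$.

Write $K=K_C$. The cotangent space of $\mathcal T$ at $b=(C,D)$ is $Q=H^0(K^2(D))$. A nonzero $q\in Q$ gives nonzero homomorphisms $N_\pm\to KN_\mp^{-1}$.

### Regluing

Choose finitely many disjoint closed discs in $C$ whose boundary circles avoid $D$. We deform $X$ by cutting along the circles and regluing. Let $\mathrm{Res}$ denote $\frac1{2\pi i}\oint$ over the circles. Every class in $H^1(N_\pm)$ is represented by a section near the circles, and Serre duality is given by $\mathrm{Res}$.

Let $R=\Lambda[\eta_+,\eta_-]$ and $\varepsilon=\eta_+\eta_-$. A function on the stack takes a value in $\mathbb C\oplus\mathbb C\varepsilon$ on each family over $R$. Isomorphic families give the same value. Unspecified signs below are universal and play no role.

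**Lemma 1.** *Let $f$ be holomorphic near $b$ with $df(b)=q$. Let $\tilde f$ be a function on the stack near $(C,L)$ that reduces to $f$. Consider a reglued family over $R$ whose gluing map on some of the circles is $\exp(\eta_\mp\gamma)$, with $\gamma$ a section of $N_\mp$. Conjugating this map by $\exp(\eta_\pm u)$, with $u$ a section of $N_\pm$ near those circles, changes the value of $\tilde f$ by $\pm\varepsilon\,\mathrm{Res}(qu\gamma)$.*

*Proof.* The conjugation multiplies the gluing map by $1+\varepsilon v$, where $v=\pm[u,\gamma]$. Multiply it instead by $1+\delta v$, over the ring $R'=R[\delta]/(\delta^2,\delta\eta_+,\delta\eta_-)$ with $\delta$ even.

This ring embeds in $R\times\mathbb C[\delta]/(\delta^2)$. So the value of $\tilde f$ is its old value plus $\delta$ times the derivative of $f$ along the ordinary first-order deformation $v$. By (1), that derivative is $\pm\mathrm{Res}(qu\gamma)$. Now specialize $\delta$ to $\varepsilon$. ∎

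**Proof of Theorem A for non-hyperbolic data.** Say $\deg N_+\ge0$; the other case is identical. Suppose that $f$ extends and $q=df(b)\ne0$. Choose $L$ so that $N_+$ has a section $u\ne0$. Then $0\ne qu\in H^0(KN_-^{-1})$, so $\mathrm{Res}(qu\gamma)\neq0$ for some $\gamma$.

Conjugating $\exp(\eta_-\gamma)$ by the global automorphism $\exp(\eta_+u)$ gives an isomorphic family. By Lemma 1 it changes the value of $\tilde f$, a contradiction.

For arbitrary data, the second sentence of Theorem A follows from the first. A projection of $\mathfrak N_B$ would extend every function on $B$, and a projection of $\mathfrak N$ would lift to its covering $\mathfrak N_{\mathcal T}$. ∎

### Charts

From now on the data are hyperbolic. Locally on $B$, choose a Poincaré bundle $\mathcal L$ normalized along a section of the universal curve. Then $\mathcal L_y=\mathcal L|_{\{y\}\times J}$ lies in $\mathrm{Pic}^0(J)$, and $y\mapsto\mathcal L_y$ is the Abel–Jacobi embedding.

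Define vector bundles on $P$ by their fibres:
$$E_\pm=H^1(N_\pm),\qquad F_\pm=E_\pm^\vee=H^0(KN_\pm^{-1}),\qquad A^p=\Lambda^pF_+\otimes\Lambda^pF_-.$$
Put $r=\operatorname{rank}E_+$. If $\Theta$ is the theta class of $J$, then $c_1(E_\pm|_J)=\Theta$ [ACGH, Ch. VII].

Let $\mathbb C^\times$ act on $L$ with weight $1$. Then $F_\pm$ has weight $\pm1$. So $A=\bigoplus_pA^p$ is the algebra of invariants in $\Lambda(F_+\oplus F_-)$. It is commutative and generated by $A^1$ over $A^0=\mathcal O_P$.

On a small open set $U\subset P$, choose circles as above. Choose $\mathcal O_U$-linear maps $\gamma_\pm$ lifting $E_\pm$ to sections of $N_\pm$ near the circles. These are even nilpotent vector fields with coefficients in
$$\tilde U=(U,\Lambda(F_+\oplus F_-)).$$
Regluing by $\exp(\gamma_+)\exp(\gamma_-)$ gives a $\mathbb C^\times$-equivariant family over $\tilde U$. We call it a *chart*.

**Lemma 2.** *A chart identifies $[\tilde U/\mathbb C^\times]$ with the part of $\mathfrak N_B$ over $U$.*

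*Proof.* This is the usual Kuranishi argument (cf. [Va]). The two stacks agree on even bases. Any base is locally obtained from its even quotient by finitely many square-zero extensions, each with an ideal $M$ killed by the odd functions.

Along such an extension, objects of both stacks lift locally. For supercurves this is because $H^2(\mathfrak g)=0$. The lifts of a supercurve form a torsor under the even part of $H^1(\mathfrak g)\otimes M$, and their automorphisms are the even part of $H^0(\mathfrak g)\otimes M$.

By hyperbolicity, $H^0(\mathfrak g)=\mathrm{Lie}\,\mathbb C^\times$. By construction, the Kodaira–Spencer map identifies the tangent bundle of $\tilde U$ along $U$ with $H^1(\mathfrak g)=T_P\oplus E_+\oplus E_-$. So the groupoids of lifts agree, and induction finishes the proof. ∎

Each chart $\alpha$ therefore gives an algebra isomorphism $\mathcal A|_{U_\alpha}\cong A|_{U_\alpha}$. Let $\mathfrak n\subset\mathcal A$ be the nilradical. The resulting identification $\mathfrak n^p/\mathfrak n^{p+1}=A^p$ is independent of the chart, because it is induced by the Kodaira–Spencer map.

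For $f\in\mathcal O_B$, let $f^\alpha\in\mathcal A$ correspond to $\pi^*f\in A^0$ in the chart $\alpha$. The map $f\mapsto f^\alpha-f^\beta \bmod\mathfrak n^2$ is a derivation. So it defines a cocycle
$$\omega_{\alpha\beta}:\pi^*\Omega^1_B\to A^1,\qquad \omega_{\alpha\beta}(df)=f^\alpha-f^\beta \bmod \mathfrak n^2.$$
Restricting to the fibre $J$ over $b$ gives a linear map
$$\omega:Q\to H^1(J,A^1),$$
independent of the charts. If $f$ extends to $\mathfrak N_B$, then $\omega(df(b))=0$.

## 3. The obstruction along a Jacobian

Fix $0\ne q\in Q$. Let $Z$ be the zero divisor of $q:N_+\to KN_-^{-1}$. It is nonempty and independent of $L$. Multiplication by $q$ identifies $N_+(Z)$ with $KN_-^{-1}$.

Let $V_q$ be the bundle on $J$ with fibre $H^0(N_+(Z)|_Z)$. The cohomology sequence of $N_+\subset N_+(Z)$ is
$$0\to F_-\to V_q\to E_+\to0. \tag{2}$$
Filtering $Z$ one point at a time shows that

$(*)$ $V_q$ *is an iterated extension of line bundles in* $\mathrm{Pic}^0(J)$.

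**Proposition 3.** *Up to sign, $\omega(q)\in H^1(J,F_+\otimes F_-)$ is the class of the extension (2).*

*Proof.* Let $\Delta_Z$ be a union of small discs around the points of $Z$, and let $\Delta$ be one further disc disjoint from them. Cover $J$ by small open sets, and on each one choose:

- a splitting $s_\alpha:E_+\to V_q$ of (2);
- a lift $\gamma_+^\alpha$ of $s_\alpha$ to sections of $N_+(Z)$ on $\Delta_Z$;
- a lift $\gamma_-^\alpha$ of $E_-$ to sections of $N_-$ near $\partial\Delta$.

Extending the lifts near the circles to nearby curves gives charts.

Fix $L$ in an overlap, vectors $e_\pm\in E_\pm|_L$, and a function $f$ with $f(b)=0$ and $df(b)=q$. Let $X(\gamma_+,\gamma_-)$ be the family over $R$ glued by $\exp(\eta_+\gamma_+)$ on $\partial\Delta_Z$ and by $\exp(\eta_-\gamma_-)$ on $\partial\Delta$. Put
$$X_\alpha=X(\gamma^\alpha_+(e_+),\gamma^\alpha_-(e_-)).$$
By the definition of the charts, $f^\alpha(X_\alpha)=0=f^\beta(X_\beta)$. Hence
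$$f^\alpha(X_\beta)=\pm\varepsilon\,\omega_{\alpha\beta}(q)(e_+,e_-). \tag{3}$$

We compute the left side using three moves. In each, $\gamma_+$ is a section of $N_+(Z)$ on $\Delta_Z$.

(a) Add to $\gamma_+$ a section of $N_+$ on $\Delta_Z$, or add to $\gamma_-$ a section of $N_-$ on $\Delta$. Since $N_\pm$ is abelian, the new family is isomorphic to the old one.

(b) Add to $\gamma_-$ a section $u$ of $N_-$ defined outside $\Delta$. Apply $\exp(\pm\eta_-u)$ on all pieces other than $\Delta$. This restores the gluing on $\partial\Delta$ and conjugates the gluing on $\partial\Delta_Z$. By Lemma 1, the value of $f^\alpha$ changes by $\pm\varepsilon\,\mathrm{Res}_{\partial\Delta_Z}(q\gamma_+u)$. This is zero, because $q\gamma_+u$ is a holomorphic one-form on $\Delta_Z$.

(c) Add to $\gamma_+$ a section $u\in H^0(N_+(Z))=F_-|_L$. In the same way, this amounts to conjugating the gluing on $\partial\Delta$. The value of $f^\alpha$ changes by
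$$\pm\varepsilon\,\mathrm{Res}_{\partial\Delta}(qu\gamma_-)=\pm\varepsilon\langle u,e_-\rangle.$$

The sections $\gamma_-^\alpha(e_-)$ and $\gamma_-^\beta(e_-)$ have the same Čech class, so they differ by moves (a) and (b). The sections $\gamma_+^\alpha(e_+)$ and $\gamma_+^\beta(e_+)$ differ by move (a) and by move (c) with $u=(s_\beta-s_\alpha)(e_+)$. Comparing with (3) gives $\omega_{\alpha\beta}(q)=\pm(s_\beta-s_\alpha)$. ∎

**Proof of Theorem A for hyperbolic data.** By $(*)$, the bundle $V_q$ is slope-semistable of degree zero with respect to $\Theta$. Since $c_1(E_+)=\Theta$, the sequence (2) does not split. So $\omega$ is injective at every $b$, and a function that extends has $df=0$. ∎

## 4. Local constancy

We now prove parts (1) and (2) of Theorem B. Let $B$ be a small ball with coordinates $t_1,\dots,t_n$, and write $\Omega=\Omega^1_B$.

### Jets

The pair $Y=(P,\mathcal A)$ is a nonreduced complex space. In $Y\times B$, let $I$ be the ideal of the graph of $\pi$, which is a copy of the reduced space $P$. Put
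$$\mathcal A_m=\mathcal O_{Y\times B}/I^{m+1},\qquad W_m=I^m/I^{m+1}.$$
These sheaves on $P$ are $\mathcal O_B$-modules through the second factor, whose coordinates we call $t'_l$. Each $W_m$ is also an $\mathcal O_P$-module.

In a chart $\alpha$, the ideal $I$ is generated by $\mathfrak n$ and the functions $y_l^\alpha=t'_l-t_l^\alpha$. Writing $dt_l$ for $y_l^\alpha$, we get
$$\mathcal A_m\cong\bigoplus_{p+j\le m}A^p\otimes\mathrm{Sym}^j\Omega,\qquad W_m\cong\bigoplus_{p+j=m}A^p\otimes\mathrm{Sym}^j\Omega. \tag{4}$$
So $W_m$ is a vector bundle.

We have $y_l^\beta\equiv y_l^\alpha+\omega_{\alpha\beta}(dt_l)$ modulo $I^2$. Hence the transition maps of the algebra $\bigoplus_m W_m$ fix $A$ and send $q\in\Omega$ to $q+\omega_{\alpha\beta}(q)$.

**Proposition 4.** *After shrinking $B$, there is an $m_0$ such that $H^i(J,W_m)=0$ for every fibre $J$, all $i<g$ and all $m\ge m_0$.*

*Proof.* Let $\mathbb P\to B$ be the bundle of lines in $\Omega$. On $P\times_B\mathbb P$, regard $\omega_{\alpha\beta}$ as a section of $A^1\otimes\mathcal O(1)$. Let $\mathcal S$ be the vector bundle glued from $\bigoplus_pA^p\otimes\mathcal O(p)$ by multiplication by $\exp(\omega_{\alpha\beta})$.

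*Step 1.* We claim that
$$\mathcal S|_{J\times[q]}\cong\det F_+\otimes\Lambda^rV_q. \tag{5}$$
Let $F_-$ act on $\Lambda(F_-\oplus E_+)$ by exterior multiplication, and let $F_+$ act by contraction. This identifies
$$\Lambda^r(F_-\oplus E_+)=\bigoplus_p\Lambda^pF_-\otimes\Lambda^{r-p}E_+$$
with the $A$-module $A\otimes\det E_+$.

For $\tau\in\mathrm{Hom}(E_+,F_-)=A^1$, the automorphism $1+\tau$ acts on the exterior algebra as the exponential of the derivation $\tau$. This derivation is multiplication by $\pm\tau\in A^1$. So (5) follows from Proposition 3.

By $(*)$ and (5), the bundle $\mathcal S^\vee|_{J\times[q]}$ is an iterated extension of ample line bundles of class $\Theta$. It therefore has no higher cohomology. Thus the derived direct image of $\mathcal S^\vee$ on $\mathbb P$ is a vector bundle $\mathcal G$ in degree zero.

*Step 2.* Let $m\ge r$, and let $\rho:P\times_B\mathbb P\to P$ be the projection. In a chart, define a map $\mathcal S(-m)\to\rho^*W_m$ by
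$$a\otimes q^{\otimes(m-p)}\longmapsto a\,\frac{q^{m-p}}{(m-p)!}\qquad(a\in A^p,\ q\in\mathcal O(-1)).$$
By the binomial theorem, these maps are compatible with the transition maps. Their transpose gives
$$W_m^\vee\cong R\rho_*\bigl(\mathcal S^\vee(m)\bigr).$$
Indeed, in a chart this is the formula $R\rho_*\mathcal O(j)=(\mathrm{Sym}^j\Omega)^\vee$ for $j=m-p\ge0$.

*Step 3.* By Steps 1 and 2, $R^j\pi_*W_m^\vee$ is the $j$-th direct image of $\mathcal G(m)$ under $\mathbb P\to B$. After shrinking $B$, relative Serre vanishing makes this zero for all $j>0$ and all large $m$. By base change, $H^j(J,W_m^\vee)=0$ for $j>0$ on every fibre. Serre duality on the $g$-dimensional torus $J$ gives the result. ∎

### Proof of Theorem B(1)

Fix $i<g$ and put $\mathcal V_m^i=R^i\pi_*\mathcal A_m$. By Grauert's theorem and the sequences
$$0\to W_m\to\mathcal A_m\to\mathcal A_{m-1}\to0,$$
these are coherent $\mathcal O_B$-modules.

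For $m\ge m_0$, Proposition 4 shows that $R^j\pi_*W_m$ vanishes for $j<g$ and is locally free for $j=g$. So $\mathcal V^i_m\to\mathcal V^i_{m-1}$ is injective with torsion-free cokernel. The ranks eventually stabilize, and from then on the cokernels vanish. Call the stable sheaf $\mathcal V^i$.

Differentiation in $t'$ gives the Spencer complex
$$0\to\mathcal A\to\mathcal A_m\to\mathcal A_{m-1}\otimes\Omega^1_B\to\dots\to\mathcal A_{m-n}\otimes\Omega^n_B\to0. \tag{6}$$
It is exact for $m\ge r+n$. To see this, use (4). The complex beginning with $\mathcal A_m$ is the sum over $p$ of $A^p$ tensored with the polynomial de Rham complex in the variables $y^\alpha$, in total degrees at most $m-p$. Here $y_l$ and $dy_l$ both have degree one. Exactness is then the polynomial Poincaré lemma.

For large $m$, the spectral sequence of (6) converges to $R\pi_*\mathcal A$ and has
$$E_1^{a,i}=\mathcal V^i\otimes\Omega^a_B\qquad(i<g).$$
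The differential $d_1$ satisfies the Leibniz rule, so it is a flat connection on $\mathcal V^i$.

A coherent sheaf with a flat connection is locally free, and its de Rham complex resolves its local system of horizontal sections. Hence $E_2^{a,i}=0$ for $a>0$ and $i<g$. It follows that $R^i\pi_*\mathcal A=E_2^{0,i}$ is this local system. We also obtain, for any fibre $J$,
$$\operatorname{rank}R^i\pi_*\mathcal A=\operatorname{rank}\mathcal V^i\le\sum_{m\ge0}h^i(J,W_m). \tag{7}$$

Over the contractible space $\mathcal T$, the map $R^i\pi_*\mathbb C\to R^i\pi_*\mathcal A$ is a map of constant sheaves. It is equivariant for the mapping class group. The primitive part of $H^i(J,\mathbb C)$ is an irreducible representation of that group, and it surjects onto $H^i(J,\mathcal O)\ne0$. So it injects into $R^i\pi_*\mathcal A$. ∎

### Proof of Theorem B(2)

The sheaf $\mathfrak n$ is filtered by vector bundles, so $R^{g+1}\pi_*\mathfrak n=0$. Thus $R^g\pi_*\mathcal A$ surjects onto the holomorphic line bundle $R^g\pi_*\mathcal O_P$. ∎

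## 5. Cohomology in degrees zero and one

Fix a fibre $J$ and put $H=H^1(J,\mathcal O)$, so that $H^2(J,\mathcal O)=\Lambda^2H$. Let $\sigma\in H^0(K)\otimes H$ be the derivative of $y\mapsto\mathcal L_y$. It vanishes nowhere. For $g\ge2$, its values at two general points are linearly independent.

**Lemma 5.** *We have $H^0(J,A^p)=0$ for $p\ge1$. Without punctures, $H^1(J,A^p)=0$ for $p\ge2$, and $\omega:Q\to H^1(J,A^1)$ is an isomorphism.*

*Proof.* The bundle $A^p$ is a direct summand of $F_+^{\otimes p}\otimes F_-^{\otimes p}$. Choose an origin in $J$, and let $\mathcal P$ be the Poincaré bundle on $\mathrm{Pic}^0(J)\times J$. Define
$$\phi:C^{2p}\to\mathrm{Pic}^0(J),\qquad \phi(x,y)=\bigotimes_l\mathcal L_{x_l}\otimes\mathcal L_{y_l}^{-1}.$$
By the Künneth formula and the see-saw principle, $F_+^{\otimes p}\otimes F_-^{\otimes p}$ is the derived direct image on $J$ of $M\otimes(\phi\times1)^*\mathcal P$. Here $M=(KN_+^{-1})^{\boxtimes p}\boxtimes(KN_-^{-1})^{\boxtimes p}$, taken at the origin of $J$.

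The derived direct image of $\mathcal P$ on $\mathrm{Pic}^0(J)$ is $\mathbb C_0[-g]\cong R\mathcal Hom(\mathbb C_0,\mathcal O)$ [Mu, §13]. Hence
$$R\Gamma(J,F_+^{\otimes p}\otimes F_-^{\otimes p})=R\Gamma(C^{2p},M\otimes G),\qquad G=R\mathcal Hom(L\phi^*\mathbb C_0,\mathcal O).$$
The complex $L\phi^*\mathbb C_0$ lies in degrees $\le0$ and is supported on $\Sigma=\phi^{-1}(0)$. Let $c=\operatorname{codim}\Sigma$. Then $G$ has no cohomology below degree $c$, and its cohomology sheaf in degree $c$ is $\mathcal Ext^c(\mathcal O_\Sigma,\mathcal O)$. Since $c\ge1$, the first claim follows.

Now suppose there are no punctures, so that $g\ge2$. The fibre of $\Sigma$ over $x\in C^p$ has dimension $\dim|\sum x_l|$. For $p\ge3$ this is at most $p-2$, by Riemann–Roch and Clifford's theorem. For $p=2$ it is zero, except along a curve of hyperelliptic pairs, where it is one. So $c\ge2$ whenever $p\ge2$, which gives the second claim.

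For $p=1$, the scheme $\Sigma$ is the diagonal, because the Abel–Jacobi map is an embedding. Then $\mathcal Ext^1(\mathcal O_\Sigma,\mathcal O)=T_C$ and $M|_\Sigma=K^3$. Thus $H^1(J,A^1)\cong H^0(K^2)$, and the injective map $\omega$ is bijective. ∎

**Lemma 6.** *Let $g\ge2$, with punctures allowed.*

1. *If $\Phi=\sum q_l\otimes h_l\in Q\otimes H$ satisfies $\sum\omega(q_l)h_l=0$ in $H^2(J,A^1)$, then $\Phi=\xi\sigma$ for some $\xi\in H^0(K(D))$.*
2. *The map $\Lambda^2Q\to H^2(J,A^2)$ given by $q\wedge q'\mapsto\omega(q)\omega(q')$ is injective.*

*Proof.* For $x,y\notin D$, evaluate $F_+$ at $x$ and $F_-$ at $y$. After trivializing $K$ at these points, we get a map
$$\mathrm{ev}_{x,y}:A^1\to\mathcal L_x\otimes\mathcal L_y^{-1}.$$
For $x\ne y$ the target has no cohomology. For $x=y$ we claim that
$$\mathrm{ev}_{y,y}\,\omega(q)=\pm q(y)\sigma(y)\in H. \tag{8}$$

By continuity we may assume $y\notin Z$. The transpose of evaluation on $F_+$ is the coboundary map $N_+(y)|_y\to E_+$. Up to sign, pulling (2) back along it gives
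$$0\to H^0(N_+(Z))\to H^0(N_+(Z+y))\to N_+(y)|_y\to0.$$
Pushing out by evaluation at $y$ then gives
$$0\to N_+|_y\to N_+(y)|_{2y}\to N_+(y)|_y\to0.$$
This is the first-order deformation of $\mathcal L_y^{-1}$ as $y$ moves, so its class is $\pm\sigma(y)$. The identification $N_+(Z)\cong KN_-^{-1}$ contributes the factor $q(y)$. This proves (8).

For (1), applying $\mathrm{ev}_{y,y}$ gives $\Phi(y)\wedge\sigma(y)=0$. Since $\sigma$ vanishes nowhere, $\Phi=\xi\sigma$ with $\xi$ a holomorphic section of $K(D)$.

For (2), take determinants of the evaluations at two distinct points $x,y$. This gives a map $A^2\to\mathcal O_J$. In the image of $\omega(q)\omega(q')$, the terms containing $\mathrm{ev}_{x,y}$ or $\mathrm{ev}_{y,x}$ vanish. By (8), what remains is
$$\pm\bigl(q(x)q'(y)-q(y)q'(x)\bigr)\,\sigma(x)\wedge\sigma(y).$$
So an element of the kernel vanishes at a general point of $C\times C$, and is therefore zero. ∎

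### Proof of Theorem B(3)

A section of $\pi_*\mathcal A$ reduces to a function on an open subset of $B$. This function is locally constant by Theorem A. By Lemma 5, $\pi_*\mathfrak n=0$. So $\pi_*\mathcal A=\mathbb C$.

Now assume there are no punctures. By part (1), $R^1\pi_*\mathcal A$ is a local system containing $R^1\pi_*\mathbb C$, which has rank $2g$. Also $h^1(J,W_0)=g$. By (7), it suffices to prove that $h^1(J,W_1)\le g$ and that $h^1(J,W_m)=0$ for $m\ge2$.

Filter $W_m|_J$ by $p$. For a basis $(q_l)$ of $Q$, the connecting maps between successive quotients are
$$\partial:\mathrm{Sym}^jQ\otimes H^i(A^p)\to\mathrm{Sym}^{j-1}Q\otimes H^{i+1}(A^{p+1}),\qquad \varphi\otimes c\mapsto\pm\sum_l\frac{\partial\varphi}{\partial q_l}\otimes\omega(q_l)c.$$

Let $m\ge1$, and let $W'\subset W_m|_J$ be the part with $p\ge1$. By Lemma 5, $H^1(W')$ embeds in $\mathrm{Sym}^{m-1}Q\otimes Q$, which is a space of polynomial one-forms on $Q^\vee$. Its image is killed by $\partial$, so by Lemma 6(2) it consists of closed forms.

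Closed polynomial forms are exact. Hence the connecting map $\mathrm{Sym}^mQ\to H^1(W')$ is onto. It follows that $H^1(J,W_m)$ embeds in the kernel of
$$\partial:\mathrm{Sym}^mQ\otimes H\to\mathrm{Sym}^{m-1}Q\otimes H^2(A^1).$$

For $m=1$, this kernel has dimension at most $g$, by Lemma 6(1). For $m\ge2$, view an element of the kernel as a symmetric $H$-valued section $\Phi(y_1,\dots,y_m)$ on $C^m$. By Lemma 6(1) it is proportional to $\sigma(y_1)$. By symmetry it is also proportional to $\sigma(y_2)$. So $\Phi=0$. ∎

## 6. Line bundles

**Proof of Theorem C.** A line bundle $\mathcal E$ on $\mathfrak N_B$ has two locally constant invariants. One is the weight $w$ of the stabilizer $\mathbb C^\times$. The other is the class in $H^2(J,\mathbb Z)$ of its pullback by the normalized Poincaré family.

On the reduced stack, $\lambda=\det R\Gamma(\mathcal O_C)\otimes\det R\Gamma(L)^{-1}$. So $\lambda$ has class $\Theta$ and weight $-\nu$.

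*Step 1: the class of $\mathcal E$ is a multiple of $\Theta$.* A class of type $(1,1)$ throughout $B$ has that type throughout $\mathcal T$, by analytic continuation. Such classes form a subspace of
$$H^2(J,\mathbb C)=\mathbb C\Theta\oplus H^2_{\rm prim}$$
that is invariant under the mapping class group. The second summand is irreducible and contains $H^{2,0}\neq0$. So the subspace is $\mathbb C\Theta$. Since $\Theta$ is indivisible, we may twist by a power of $\lambda$ and assume that $\mathcal E$ has class zero.

*Step 2: class zero forces $w=0$.* Let $\mathfrak N'$ be the stack with one marked section $x$. Its data are hyperbolic, and its cotangent space is $Q'=H^0(K^2(x))$. Let $\mathcal B$ be the Berezinian of the tangent space of the supercurve at $x$. It reduces to $(T_C\otimes L)|_x$, so it has weight one.

The bundle $\mathcal E'=\mathcal E\otimes\mathcal B^{-w}$ has weight zero. It therefore has invariant local generators, and defines an invertible module over the sheaf $\mathcal A'$ of functions on $\mathfrak N'$.

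Work over a small ball around a point $b'=(C,x)$. Since $\mathcal E'$ has class zero, the exponential sequence gives $\mathcal E'=\exp(2\pi i\mu)$ with $\mu\in H^1(\mathcal A')$. Let $\bar\mu$ be the induced section of $R^1\pi_*\mathcal O$.

The restriction of $\mathcal E'$ to $J$ is $\mathcal E|_J\otimes\mathcal L_x^{-w}$. So when $x$ moves with $C$ fixed, the derivative of $\bar\mu$ is a nonzero constant times $w\,\sigma(x)$.

Subtract a class in $H^1(J,\mathbb C)$ from $\mu$ so that $\bar\mu(b')=0$. This does not change that derivative. Let $\mathfrak m\subset\mathcal A'$ be the ideal of the reduced fibre $J$ over $b'$. There is an extension with class $\pm\omega$:
$$0\to A^1\to\mathfrak m/\mathfrak m^2\to Q'\otimes\mathcal O_J\to0.$$
Since $\bar\mu(b')=0$, the image of $\mu$ in $H^1(\mathcal A'/\mathfrak m^2)$ comes from a class in $H^1(\mathfrak m/\mathfrak m^2)$. That class maps to $d\bar\mu(b')\in Q'\otimes H$. Hence $d\bar\mu(b')$ satisfies the hypothesis of Lemma 6(1), and
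$$d\bar\mu(b')=\xi\sigma,\qquad\xi\in H^0(K(x))=H^0(K).$$

Thus $d\bar\mu(b')\in H^0(K^2)\otimes H$. But $H^0(K^2)$ annihilates the direction in which $x$ moves with $C$ fixed. Therefore $w=0$.

*Step 3: the local Picard group.* By Step 2, the line bundles of class zero are exactly the topologically trivial invertible $\mathcal A$-modules. Since $B$ is contractible, Theorem B(3) and the Leray spectral sequence give $H^1(P,\mathcal A)=H^1(J,\mathbb C)$. By the exponential sequence, these bundles form the group
$$H^1(J,\mathbb C)/H^1(J,\mathbb Z)\cong H^1(C,\mathbb C^\times).$$

*Step 4: the global Picard group.* The stack $\mathfrak N$ is the quotient of $\mathfrak N_{\mathcal T}$ by the mapping class group $\mathrm{Mod}_g$. The group $\mathrm{Sp}(2g,\mathbb Z)$ fixes no nontrivial element of $H^1(C,\mathbb C^\times)$, as one sees from transvections. So every line bundle on $\mathfrak N$ becomes trivial on $\mathfrak N_{\mathcal T}$ after a unique twist by a power of $\lambda$.

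All invertible functions on $\mathfrak N_{\mathcal T}$ are constant. Hence the equivariant structures on the trivial bundle are classified by $\mathrm{Hom}(\mathrm{Mod}_g,\mathbb C^\times)$. This group is trivial for $g\ge3$ and is $\mathbb Z/10$ for $g=2$ [FM, §5.1]. ∎

**Corollary 7.** *Let $g\ge3$ and $0<d<2g-2$, with no punctures. Two line bundles on $\mathfrak N$ are isomorphic if and only if they have the same class on one Jacobian. The isomorphism is then unique up to a constant. In particular,*
$$\mathrm{Ber}\,\Omega^1_{\mathfrak N}\cong\lambda^2,$$
*and no nonzero power of the Hodge line bundle $\det H^0(K)$ extends to $\mathfrak N$.*

*Proof.* The first two statements follow from Theorems B(3) and C. The even cotangent bundle has first Chern class zero on $J$, so $\mathrm{Ber}\,\Omega^1_{\mathfrak N}$ has class $-c_1(F_+\oplus F_-)=2\Theta$.

An extension of a power of the Hodge line bundle would have class zero, and so would be trivial. But the Hodge line bundle has infinite order on $\mathcal M_g$ for $g\ge3$. It keeps infinite order after pullback, because $\pi_*\mathcal O_P=\mathcal O$. ∎

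## 7. Sections of $\lambda^k$

**Proof of Theorem D.** Filter the sheaf of invariant sections of $\lambda^k$ by powers of the odd ideal. Since $\lambda$ has weight $-\nu$, the quotients are the vector bundles
$$G_{a,b}=\lambda^k\otimes\Lambda^aF_+\otimes\Lambda^bF_-,\qquad a-b=k\nu.$$

Call a bundle $G$ on $J$ *acyclic* if $H^i(G\otimes M)=0$ for all $i>0$ and all $M\in\mathrm{Pic}^0(J)$. Ample line bundles are acyclic.

If $G$ is acyclic, then so is $E_\pm\otimes G$ (compare [PP]). Indeed,
$$R\Gamma(J,E_\pm\otimes G\otimes M)=R\Gamma(C\times J,N_\pm\otimes G\otimes M)[1].$$
Pushing forward to $C$ gives a vector bundle in degree zero. So the right side lies in degrees $\le0$.

Put $s=\operatorname{rank}E_-$. On $J$ we have
$$G_{a,b}\cong\Lambda^{r-a}E_+\otimes\Lambda^{s-b}E_-\otimes\bigl(\lambda^k\otimes\det F_+\otimes\det F_-\bigr).$$
The last factor has the ample class $(k-2)\Theta$. Exterior powers are direct summands of tensor powers, so $G_{a,b}$ is acyclic. This gives the vanishing of higher direct images. It also gives the filtration, whose quotients are the vector bundles $\pi_*G_{a,b}$.

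It remains to add up their ranks. We have
$$\bigoplus_{a-b=k\nu}G_{a,b}=\lambda^k\otimes\det F_+\otimes\Lambda^{r-k\nu}(E_+\oplus F_-).$$
By (2), we may replace $E_+\oplus F_-$ by $V_q$ when computing the Euler characteristic. The bundle $V_q$ has rank $4g-4$.

By $(*)$, the resulting bundle is filtered by $\binom{4g-4}{r-k\nu}$ line bundles of class $(k-1)\Theta$. Each has Euler characteristic $(k-1)^g$. Finally $r=2g-2+\nu$, which gives the stated formula. ∎

**Remaining questions.** We have not determined the ranks of the local systems $R^i\pi_*\mathcal A$ for $2\le i<g$, nor the sections of $\lambda$ and $\lambda^2$.

## References

- [ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.
- [Ba] K. Barron, *On uniformization of N=2 superconformal and N=1 superanalytic DeWitt super-Riemann surfaces*, arXiv:0807.2826.
- [BR] M. Bergvelt, J. Rabin, *Supercurves, their Jacobians, and super KP equations*, Duke Math. J. 98 (1999).
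- [CDN] M. Corrêa, R. Donagi, S. Noja, *Supermoduli spaces are non-projected in every genus $g\ge3$*, arXiv:2610.00490.
- [DN] R. Donagi, S. Noja, *Genus 4 supermoduli space is not projected*, arXiv:2608.24996.
- [DO] R. Donagi, N. Ott, *Supermoduli space with Ramond punctures is not projected*, arXiv:2308.07957.
- [DRS] S. Dolgikh, A. Rosly, A. Schwarz, *Supermoduli spaces*, Comm. Math. Phys. 135 (1990).
- [DW1] R. Donagi, E. Witten, *Supermoduli space is not projected*, arXiv:1304.7798.
- [DW2] R. Donagi, E. Witten, *Super Atiyah classes and obstructions to splitting of supermoduli space*, arXiv:1404.6257.
- [FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton, 2012.
- [FR] G. Falqui, C. Reina, *N=2 super Riemann surfaces and algebraic geometry*, J. Math. Phys. 31 (1990).
- [Ha] R. Hartshorne, *Cohomological dimension of algebraic varieties*, Ann. of Math. 88 (1968).
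- [Mu] D. Mumford, *Abelian Varieties*, Oxford, 1970.
- [O] N. Ott, *Algebraicity of supermoduli of curves via Artin's criteria*, arXiv:2603.16254.
- [PP] G. Pareschi, M. Popa, *Regularity on abelian varieties III*, Clay Math. Proc. 14 (2011).
- [SS] S. Sam, A. Snowden, *Cohomology of flag supervarieties and resolutions of determinantal ideals*, arXiv:2108.00504.
- [Va] A. Vaintrob, *Deformation of complex superspaces and coherent sheaves on them*, J. Soviet Math. 51 (1990).
- [Vo] A. Voronov, *A formula for the Mumford measure in superstring theory*, Funct. Anal. Appl. 22 (1988).
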